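\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,float}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ee}{\mathfrak e}
\newcommand{\ii}{\mathfrak i}
\newcommand{\LL}{\mathfrak L}
\newcommand{\NN}{\mathfrak N}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sll}{\mathfrak{sl}(2,\R)}
\newcommand{\OO}{\mathrm O}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Isometries of almost abelian and simple semi-Riemannian Lie groups}
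\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A three-dimensional Lie algebra is either almost abelian or simple. Chaib, Ferreira and Zeghib found the dimension of the isometry group of every left-invariant metric on the corresponding simply connected groups. We determine the full isometry group, with all its components, for both classes in every dimension and for all Riemannian and Lorentzian metrics. For almost abelian groups we also show, in arbitrary signature, that isometries normalize the abelian ideal outside an explicit list of cases. In dimension three we conclude that the finite isotropy groups of Lorentzian Lie groups are exactly $1$, $\Z_2$, $\Z_2^2$ and the dihedral group of order eight. This answers a question of the same authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected Lie group with a left-invariant semi-Riemannian metric $g$. Its isometry group factors as $L=G\cdot I$, where $I$ is the isotropy group at the identity $e$. An isometry is determined by its $1$-jet, so $I$ is a closed subgroup of $\OO(\g)$, and finding $L$ amounts to finding this subgroup.

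For Riemannian metrics there is a general theory, due to Ochiai and Takahashi \cite{OT} and Gordon \cite{Go} for simple groups, and to Gordon and Wilson \cite{GW} for solvable ones. Explicit lists are known in dimension three \cite{HL,CR}, and dimension four is studied in \cite{Ay}. Killing tensors of Riemannian almost abelian groups are treated in \cite{BBM}. Indefinite metrics bring two difficulties: $I$ may be noncompact, and Killing fields may be incomplete, so that curvature alone does not determine $L$.

Boucetta and Chakkar \cite{BC} computed $L$ for unimodular Lorentzian groups of dimension three; see also \cite{Mo} for $\mathrm{PSL}(2,\R)$. Chaib, Ferreira and Zeghib \cite{CFZ} then found $\dim L$ for all simply connected three-dimensional groups, and asked which finite groups occur as $I$. In higher dimensions, the results we know of for the groups considered here concern special cases: homogeneous plane waves \cite{BO,HMZ}, Ricci-flat almost abelian groups \cite{ST}, and compact simple groups, for which $L$ is compact \cite{ZCL}.

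Every three-dimensional Lie algebra is simple or \emph{almost abelian}, that is, has an abelian ideal of codimension one. We extend the classification of \cite{CFZ} to these two classes in all dimensions, and from $\dim L$ to $L$ itself.

\subsection{Almost abelian groups}
Let $V$ be a real vector space of dimension $n\ge2$ and let $A\in\operatorname{End}(V)$. Put $\g=\R T\oplus V$, with $V$ abelian and $[T,v]=Av$. The simply connected group is $G_A=\R\times V$, with product $(t,x)(s,y)=(t+s,x+e^{tA}y)$. Let $h$ be the restriction to $V$ of the scalar product of $\g$, and set $h_t=h(e^{-tA}\cdot,e^{-tA}\cdot)$. There are two cases.

\emph{$h$ is nondegenerate.} Changing the sign of $g$ if necessary, we take $T\perp V$ and $\ip TT=1$. Then $g=dt^2+h_t$. We write $A=S+K$, with $S$ self-adjoint and $K$ skew, and we put $z=0$.

\emph{$h$ is degenerate.} We take $T$ null, and $z$ in the radical of $h$ with $\ip Tz=1$. Then $g=2\,dt\,\ip T{e^{-tA}dx}+h_t$, and the gradient of $t$ is $e^{tA}z$.

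In both cases let $z_t=e^{tA}z$ and
\[
I_V=\{(\delta,P)\in\{\pm1\}\times\mathrm{GL}(V):\ P^*h_{\delta t}=h_t\text{ and }Pz_t=\delta z_{\delta t}\text{ for all }t\}.
\]
The Lie algebra $\kk$ of $I_V$ consists of the endomorphisms that are skew for every $h_t$ and kill every $z_t$. When $h$ is nondegenerate, Lemma \ref{l:St} gives
\[
I_V=\{(\delta,P):\ P\in\OO(h),\ \ P(\ad_K^jS)P^{-1}=\delta^{j+1}\ad_K^jS\text{ for all }j\ge0\}.
\]
We call the elements of $A+\kk$ the \emph{generators} of $g$. They all define the same semi-Riemannian manifold, much like the modifications of \cite{GW}. We call an isometry \emph{standard} if it normalizes the group $V$ of translations $x\mapsto x+v$.

We write $m\otimes\xi$ for the map $v\mapsto\xi(v)m$, and we put $a\cdot b=a\otimes b^\flat+b\otimes a^\flat$ and $a\wedge b=a\otimes b^\flat-b\otimes a^\flat$. Null vectors are nonzero by convention.

\subsection{Strategy and methods}
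Let $\LL$ be the Lie algebra of $L$, which consists of the complete Killing fields. For $G_A$ we regard $\LL$ as a $V$-module. A nonstandard isometry forces a Killing field that is exponential in $x$, a Killing field that is quadratic in $x$, or a second abelian ideal. Each possibility leads to an equation in linear algebra that can be solved in all dimensions. A scalar differential equation then detects the incomplete fields.

For semisimple groups we show that noncompact isotropy produces a subalgebra of codimension one or a subgroup of constant curvature. This alternative is modelled on the work of Zeghib \cite{Ze} and of Arouche, Deffaf and Zeghib \cite{ADZ} on Lorentz dynamics.

\subsection{Main results}

\begin{theorem}\label{t:any}
Let $g$ be a left-invariant metric of any signature on $G_A$. Every isometry is standard, unless $h$ is degenerate and $h(Az,AV)=0$, or $g$ has a generator $A_0$ of one of the following types.
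\begin{enumerate}
\item[(i)] $h$ is nondegenerate and $A_0=\lambda\Pi$, where $\Pi$ is the orthogonal projection onto a positive definite subspace.
\item[(ii)] $A_0=m\otimes\xi$, where either $\xi(m)=0$, or $h$ is nondegenerate and $\ip\xi\xi>0$.
\item[(iii)] $h$ is nondegenerate, $A_0+A_0^*=p\cdot y$, $A_0p=0$ and $A_0y=\pm p$, with $p$ null and $y\perp p$.
\item[(iv)] $h$ is nondegenerate, $V$ contains a totally isotropic plane, and $A_0=S+K$ satisfies $S^3=0$, $\operatorname{rank}S^2\le1$ and $[S,K]=2S^2$.
\end{enumerate}
\end{theorem}

In Riemannian and Lorentzian signature we compute the group in all cases. Table \ref{tab:exc} uses two pieces of notation.

Condition (B) means that $V=\R p\oplus W$ is an orthogonal sum with $W$ nondegenerate and $\ip pp\in\{0,\pm1\}$, that
\[
A_0W=0,\qquad A_0p=\lambda p+m,\qquad 0\ne m\in W,
\]
and that $\lambda=0$ or $\ip pp=1$. The plane $W^\perp$ is taken in $\g$.

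If $h$ is degenerate and $Az=az$, we write $S+K$ for the map induced by $A$ on the Euclidean space $V/\R z$. We then put $N=S^2-aS-[K,S]$ and $N_t=e^{tK}Ne^{-tK}$.

\begin{theorem}\label{t:lor}
Let $g$ be a left-invariant Riemannian or Lorentzian metric on $G_A$. If $g$ has a generator listed in Table \ref{tab:exc}, then $I$ is the group given there. Otherwise $I\cong I_V$, and in particular $\dim L=n+1+\dim\kk$.
\end{theorem}

{\small
\begin{table}[H]
\begin{tabular}{l>{\raggedright}p{5.5cm}>{\raggedright}p{2.7cm}>{\raggedright\arraybackslash}p{5.6cm}}\toprule
&Generator $A_0$&$(G,g)$&$I$\\\toprule
1&$h$ nondegenerate, $A_0=0$ or $A_0=\pm p\otimes p^\flat$ with $p$ null; or $h$ degenerate, $Az=0$, $N=0$&flat, complete&$\OO(\g)$\\\midrule
2&type (i), $\lambda\neq0$, $U=\Pi V$ of dimension $k\ge1$&$\HH^{k+1}\times\ker\Pi$&$\OO(k+1)\times\OO(\ker\Pi)$\\\midrule
3&(B), $\lambda^2+\ip mm\ne0$&$W$-bundle over $\HH^2$, $\R^2$ or $\R^{1,1}$&$\{(Q,P)\in\OO(W^\perp)\times\OO(W):$ $Pm=(\det Q)m\}$\\\midrule
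4&(B), $\ip mm=-\lambda^2\ne0$&$\widetilde{\mathrm{AdS}}_3\times\R^{n-2}$&$\OO(2,1)\times\OO(n-2)$\\\midrule
5&$h$ nondegenerate, $A_0=\alpha\,y\otimes p^\flat+(2-\alpha)\,p\otimes y^\flat$, $p$ null, $y\perp p$, $\ip yy=1$&plane wave&$(\Z_2^2\times\OO(n-3))\ltimes\R^{n-1}$ if $\alpha\ne0$; $(\Z_2\times\OO(2)\times\OO(n-3))\ltimes\R^{n-1}$ if $\alpha=0$\\\midrule
6&$h$ degenerate, $Az=az$, $(a,N)\ne(0,0)$&plane wave&$\{(\delta,P)\in\{\pm1\}\times\OO(n-1):$ $\delta a=a$, $PN_tP^{-1}=N_{\delta t}\ \forall t\}\ltimes\R^{n-1}$\\\bottomrule
\end{tabular}\smallskip
\caption{The exceptional almost abelian metrics.}\label{tab:exc}
\end{table}}

The next result is a Lorentzian version of the theorems of Ochiai--Takahashi and Gordon.

\begin{theorem}\label{t:simple}
Let $G$ be a connected semisimple Lie group with a left-invariant Riemannian or Lorentzian metric $g$.
\begin{enumerate}
\item If $\g$ has no ideal isomorphic to $\sll$, then $I$ is compact.
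\item If $\g$ is simple and $g$ is not bi-invariant, then $I=\operatorname{Aut}(G)\cap\OO(\g)$, so $L=G\rtimes I$.
\end{enumerate}
\end{theorem}

Bi-invariant metrics on simple groups are locally symmetric, and their isometries are classical. By (1), the Lorentzian ones occur only for $\sll$.

\subsection{Discrete isotropies}
Section \ref{s:three} gives $I$ for every simply connected three-dimensional group. The following consequence answers the question asked in \cite[\S1.5]{CFZ}.

\begin{corollary}\label{c:finite}
A finite group is the isotropy group of a simply connected three-dimensional Lorentzian Lie group if and only if it is isomorphic to $1$, $\Z_2$, $\Z_2^2$ or the dihedral group $D_4$ of order eight.
\end{corollary}

\section{Preliminaries}\label{s:prel}

In Sections \ref{s:prel}--\ref{s:exc} we have $G=G_A$. The signature is arbitrary until Subsection \ref{ss:time}. Elements of $V$ are regarded as constant vector fields, and the right-invariant fields are spanned by $V$ and $D=\partial_t+Ax$.

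\subsection{Standard isometries}
We have $z_t'=Az_t$ and $h_t'=-h_t(A\cdot,\cdot)-h_t(\cdot,A\cdot)$. Hence the generators are exactly the endomorphisms that produce the same curves $h_t$ and $z_t$ as $A$. Note that $\kk$ contains every $h$-skew endomorphism that kills $z$ and commutes with a generator.

\begin{lemma}\label{l:std}
Consider metrics of the same signature on $G_A$ and $G_{\tilde A}$, with $h$ and $\tilde h$ both nondegenerate or both degenerate. The isometries that send $e$ to $e$ and conjugate $V$ to $\tilde V$ have the form $(t,x)\mapsto(\tau(t),Px+\gamma(t))$. They correspond bijectively to the pairs consisting of a diffeomorphism $\tau$ of $\R$ fixing $0$ and a linear isomorphism $P$ such that $P^*\tilde h_{\tau(t)}=h_t$ and
\[
\tau(t)=\pm t\quad\text{(nondegenerate case)},\qquad\tau'(t)Pz_t=\tilde z_{\tau(t)}\quad\text{(degenerate case)}.
\]
\end{lemma}

\begin{proof}
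A diffeomorphism conjugating $V$ to $\tilde V$ has the stated form, and its differential on $V$ is $P$. In the nondegenerate case an isometry must preserve $\pm\partial_t$, so $\tau'=\pm1$ and $\gamma'=0$. In the degenerate case, an isometry between null hyperplanes has a unique isometric extension to the ambient spaces. This determines the image $(\tau',\gamma')$ of $\partial_t$. The condition on $\tau'$ expresses $\ip{\partial_t}{z_t}=1$, and $\gamma$ is obtained by integration.
\end{proof}

In particular, we may replace $A$ by any generator, and $I_V$ embeds in $I$.

Let $\NN$ be the normalizer of $V$ in $\LL$. A Killing field normalizing $V$ has the form $X=f(t)\partial_t+Bx+b(t)$. The Killing equation on $V\times V$, together with the identity $[X,\nabla t]=\nabla(Xt)$ in the degenerate case, gives
\begin{equation}\label{e:N}
B-f(t)A\text{ is skew for }h_t,\qquad Bz_t=f(t)Az_t-f'(t)z_t.
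\end{equation}
So $B-fA\in\kk$ if $f$ is constant. The remaining components of the equation show that $b$ is constant if $f=0$ and $B=0$. If $h$ is nondegenerate, they show that $f$ and $b$ are always constant, so that $X$ is complete.

\begin{lemma}\label{l:St}
Let $h$ be nondegenerate and put $S_t=e^{tK}Se^{-tK}$. For $P\in\OO(h)$ and $\delta=\pm1$, we have $(\delta,P)\in I_V$ if and only if $PS_tP^{-1}=\delta S_{\delta t}$ for all $t$. In particular, $\kk$ is the centralizer of all the $S_t$ in $\so(h)$.
\end{lemma}

\begin{proof}
The path $F_t=e^{tK}e^{-tA}$ satisfies $F_0=1$, $h(F_t\cdot,F_t\cdot)=h_t$ and $F'F^{-1}=-S_t$. A path starting at $1$ with $F'F^{-1}$ self-adjoint is determined by $M=F^*F$, since it solves $2F^*F'=M'$. Apply this to $F_t$ and $P^{-1}F_{\delta t}P$.
\end{proof}

\subsection{Three sources of nonstandard isometries}
From here to the end of Section \ref{s:deg}, we assume that $h$ is nondegenerate or that $Az\notin\R z$. In the second case the line $\R z_t$ is not constant on any interval.

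We often use the \emph{braid lemma}: a trilinear form that is symmetric in its first two arguments and skew in its last two vanishes. It implies that
\begin{equation}\label{e:braid}
\text{a linear map }v\mapsto B_v\in\kk\text{ with }B_vw=B_wv\text{ for all }v,w\text{ is zero},
\end{equation}
because $B_vw$ must lie in $\R z_t$ for every $t$.

\begin{lemma}\label{l:tri}
If there is a nonstandard isometry, one of the following holds.
\begin{enumerate}
\item[(E)] $\LL\otimes\C$ contains a nonzero field $X=e^{\xi(x)}Y$, where $Y=f(t)\partial_t+y(t)$ and $\xi$ is a nonzero complex linear form with $\xi\circ A=0$.
\item[(Q)] There is $X\in\LL\setminus\NN$ with $[V,X]\subset\NN$.
\item[(I)] $\LL=\NN$, and $\LL$ has an $n$-dimensional abelian ideal $V'\ne V$ on which evaluation at $e$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $V$ has a nonzero weight $\xi$ on $\LL\otimes\C$. An eigenvector has the form given in (E). Moreover $\xi$ vanishes on $[\g,V]=AV$, by the invariance lemma from the proof of Lie's theorem. If there is no such weight, $V$ acts by commuting nilpotent operators, so (Q) holds unless $\LL=\NN$. If $\LL=\NN$, take $V'=\varphi_*V$ with $\varphi$ nonstandard.
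\end{proof}

In case (E) the Killing equation reads
\begin{equation}\label{e:E}
\mathcal L_Yg+\xi\otimes Y^\flat+Y^\flat\otimes\xi=0.
\end{equation}
In case (Q) we write
\begin{equation}\label{e:Q}
[v,X]=\xi_t(v)\partial_t+B_vx+b_v(t).
\end{equation}
Here $B_vw=B_wv$, since $V$ is abelian. Also $\xi_t\not\equiv0$: otherwise \eqref{e:braid} would give $B=0$, each $b_v$ would be constant, and $X$ would lie in $\NN$.

\begin{lemma}\label{l:I}
In case (I) there is a hyperplane $W\subset V$ such that $V'$ is spanned by fields
\[
X_0=\partial_t+A_0x+b_0(t),\qquad X_w=C_wx+b_w(t)\quad(w\in W),\qquad b_w(0)=w.
\]
Here $A_0$ is a generator with $A_0^2=0$, and $C_w\in\kk$ is linear in $w$, with $C_ww'=C_{w'}w$. If $C_w=0$, then $A_0w=0$.
\end{lemma}

\begin{proof}
Let $X=f\partial_t+Bx+b\in V'$. Since $V'$ is an abelian ideal, $(\ad X)^2=0$. Applying this to $V$ gives $B^2=0$, and applying it to $D$ gives $ff''=f'^2$. So $f=ce^{\mu t}$, and completeness forces $f$ to be constant.

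Evaluation at $e$ identifies the elements with $f=0$ with a subspace $W\subset V$ of codimension at most one. Their commutation gives $C_ww'=C_{w'}w$. If $W=V$, then \eqref{e:braid} gives $V'=V$, so $W$ is a hyperplane. Finally, if $C_w=0$, then $X_w=w$ and $A_0w=[w,X_0]=0$.
\end{proof}

\section{$G$ almost abelian with $V$ nondegenerate}\label{s:nondeg}

We show that each of (E), (Q) and (I) leads to one of the types (i)--(iv).

\subsection{Exponential Killing fields}
Write $\xi=p^\flat$. The components of \eqref{e:E} are
\[
f'=0,\qquad h_t(y',\cdot)=-f\xi,\qquad fh_t'+\xi\otimes h_t(y,\cdot)+h_t(y,\cdot)\otimes\xi=0.
\]
If $f=0$, then $y=0$. So we may take $f=1$, and for the same reason the Killing field $[D,X]=e^{\xi}(y'-Ay)$ vanishes. Writing $y$ for $y(0)$, we obtain
\[
A^*p=0,\qquad Ay=-p,\qquad A+A^*=p\cdot y.
\]
It follows that $\ip pp=-\ip{Ay}p=0$ and $Ap=\ip pyp$.

Suppose that $p$ is not a multiple of a real vector. Since $p\cdot y$ is real and nonzero, unique factorization gives $y\in\C\bar p$. Then $A^*y=0$ and $\ip py=-\ip{Ay}y=0$. So $Ap=0$, and hence $Ay=0$, a contradiction.

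Thus $p=\mu p_1$ with $p_1$ real. Then $y_1=\mu y$ is real and $Ay_1=-\mu^2p_1$, so after rescaling $p_1$ we may assume that $\mu\in\{1,i\}$. Put $\nu=\ip{p_1}{y_1}$. If $\nu=0$, we have type (iii). Suppose that $\nu\ne0$.

If $\mu=1$, the field $X$ is real, and $u=\xi(x)$ satisfies $\dot u=\nu e^u$ along its flow. This contradicts completeness.

If $\mu=i$, consider the plane $U$ spanned by $p_1$ and $y_1$. It is nondegenerate and $A$-invariant, and it contains the image of $S$. Hence $A$ preserves $U^\perp$ and is skew there, and $A_0=A|_U\oplus0$ is a generator. Its image is $\R p_1$ and $A_0+A_0^*=p_1\cdot y_1$, so $A_0=p_1\otimes y_1^\flat$. The equation $Ay_1=p_1$ gives $\ip{y_1}{y_1}=1$. This is type (ii).

\subsection{Quadratic Killing fields}
We first solve the algebraic problem.

\begin{lemma}\label{l:alg}
Let $\xi=p^\flat\ne0$. Let $B$ be bilinear, with $B_vw=B_wv$ and $B_v-\xi(v)A\in\kk$ for all $v,w$. Then
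\begin{equation}\label{e:B}
B_xx=2\xi(x)Sx-\ip{Sx}xp,
\end{equation}
and one of the following holds.
\begin{enumerate}
\item[(a)] $B_xx=\xi(x)^2m$ for some $m$, and $m\otimes\xi$ is a generator.
\item[(b)] $S=\lambda\Pi$ is a generator, where $\lambda\ne0$ and $\Pi$ is an orthogonal projection with $\Pi p=p$.
\item[(c)] $p$ is null, $Kp\in\R p$, and $Sp=\lambda p$ with $\lambda\ne0$.
\item[(d)] $g$ has a generator of type (ii) or (iv).
\end{enumerate}
In cases (b) and (c), $\tr A\ne0$.
\end{lemma}

\begin{proof}
The operator $B_v-\xi(v)S-(Sv)\wedge p$ is skew, and its value on $w$ is symmetric in $v$ and $w$. By the braid lemma it vanishes. This gives \eqref{e:B}, and shows that $(Sv)\wedge p-\xi(v)K\in\kk$. By Lemma \ref{l:St} this operator commutes with $S_t$, which means that
\begin{equation}\label{e:star}
(Sv)\cdot(S_tp)-(S_tSv)\cdot p=\xi(v)S_t'.
\end{equation}

Suppose first that $S(p^\perp)\subset\R p$. The quadratic form of $S$ then vanishes on $p^\perp$, so $2S=m\cdot p$ for some $m$. Now \eqref{e:B} gives $B_v=\xi(v)\,m\otimes\xi$, which is (a).

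Otherwise choose $v_1\perp p$ with $Sv_1\notin\R p$. We read \eqref{e:star} as an identity of quadratic forms. For $v=v_1$ it shows that $S_tp\in\R p$. For general $v$ it then shows that $\xi$ divides the quadratic form of $S_t'$. Write $Sp=\lambda p$. At $t=0$ we get
\[
\big((S^2-\lambda S)v\big)\cdot p=\xi(v)[S,K].
\]
So the self-adjoint operator $S^2-\lambda S$ vanishes on $p^\perp$, and for some $c$,
\[
S^2-\lambda S=c\,p\otimes p^\flat,\qquad[S,K]=c\,p\cdot p.
\]
Applying the first identity to $p$ gives $c\ip pp=0$. Also $S(S-\lambda)^2=0$, so $\tr A=\tr S$ is a positive integer multiple of $\lambda$.

If $\lambda\ne0$ and $c=0$, then $K\in\kk$ and we have (b). If $\lambda c\ne0$, then $\xi$ divides the form of $S_t'=-c\,(e^{tK}p)\cdot(e^{tK}p)$. So $Kp\in\R p$ and we have (c).

If $\lambda=0$, the identities in (iv) hold. For $c\ne0$, the vectors $p$ and $Sv_1$ span a totally isotropic plane. For $c=0$, the map $S$ is a generator with totally isotropic image. It has type (ii) if its rank is at most one, and type (iv) otherwise.
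\end{proof}

Now assume (Q). In \eqref{e:Q} the form $\xi_t=\xi\ne0$ is constant, and Lemma \ref{l:alg} applies. For any curve $y$ with $h_t(y',\cdot)=-\xi$, the field
\[
X_1=\xi(x)\partial_t+\tfrac12B_xx+y(t)
\]
is Killing, by direct substitution. The field $X-X_1$ normalizes $V$, so it lies in $\NN$. Therefore $X_1\in\LL$, and $X_1$ is complete. Along its flow, $u=\xi(x)$ satisfies
\[
\dot u=\tfrac12\xi(B_xx)+\xi(y(t)),\qquad\text{where }\ \xi(y')=-\ip{e^{tA^*}p}{e^{tA^*}p}.
\]

In case (c) we can take $\xi(y)=0$. Then $\dot u=\lambda u^2$, which contradicts completeness.

In case (a), put $\lambda=\xi(m)$. If $\lambda=0$, we have type (ii). Otherwise, for a suitable choice of $y$,
\begin{equation}\label{e:ode}
\lambda\dot u=\tfrac12(\lambda u)^2-\tfrac12\ip ppe^{2\lambda t}.
\end{equation}
If $\ip pp\le0$, the solutions with $\lambda u>0$ blow up. So $\ip pp>0$, and again we have type (ii).

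In case (b), let $U=\Pi V$. The vectors $p$ arising from fields $X\in\LL$ with $[V,X]\subset\NN$ form a linear space. This space is invariant under $\OO(U)\subset I_V$, which acts irreducibly on $U$, so it contains $U$. For $p\in U$, take $y=-e^{2\lambda t}p/(2\lambda)$. Then $X_1$ is tangent to the plane $\{x\in\R p\}$, and on that plane \eqref{e:ode} holds again. Hence $U$ is positive definite, which is type (i).

\subsection{A second abelian ideal}
Assume (I), and use the notation of Lemma \ref{l:I}. The vector $b_0$ is constant, and $[X_0,X_w]=0$ gives $A_0w=C_wb_0$.

If $b_0\in W$, replace $X_0$ by $X_0-X_{b_0}$. Then $A_0W=0$ and $A_0^2=0$, which is type (ii).

If $b_0\notin W$, put $B_{w+sb_0}=C_w+sA_0$ and $\xi(w+sb_0)=s$. These satisfy the hypotheses of Lemma \ref{l:alg}. Since $\tr A=\tr A_0=0$, we are in case (d), or in case (a) with $\xi(m)=0$. So we have type (ii) or (iv).

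\section{$G$ almost abelian with $V$ degenerate}\label{s:deg}

Put $\omega=h(Az,\cdot)$ and $\omega_t=h_t(Az_t,\cdot)=\omega\circ e^{-tA}$. Differentiating $h_t(z_t,\cdot)=0$ gives $h_t'(z_t,\cdot)=-\omega_t$. In this section we assume that $h(Az,AV)\ne0$, so that $\omega_t\circ A\ne0$ for all $t$.

\subsection{Exponential Killing fields}
Assume (E), and let $\eta_t=Y^\flat|_V$, so that $\eta_t(z_t)=f(t)$. On $V\times V$, equation \eqref{e:E} reads
\[
fh_t'+\xi\otimes\eta_t+\eta_t\otimes\xi=0.
\]
Suppose that $f(t)\ne0$. Evaluating on $(z_t,z_t)$ gives $\xi(z_t)=0$, and then evaluating on $(z_t,\cdot)$ gives $\xi=\omega_t$. This contradicts $\xi\circ A=0$.

So $f=0$ and $\eta_t=0$, which means that $Y=c(t)z_t$. On $(\partial_t,v)$, equation \eqref{e:E} now gives $c(t)(\omega_t+\xi)=0$, and we reach the same contradiction. Thus (E) does not occur.

\subsection{Quadratic Killing fields}
Assume (Q). Since $X$ is Killing and $\nabla t=z_t$ is null, $z_t(Xt)=0$. This says that $\xi_t(z_t)=0$. Fix $t$. By \eqref{e:N}, the map $B_{z_t}$ is skew for $h_t$, and
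\[
B_{z_t}v=B_vz_t=\xi_t(v)Az_t-\xi_t'(v)z_t.
\]
Therefore $0=h_t(B_{z_t}v,v)=\xi_t(v)\omega_t(v)$ for all $v$. So $\xi_t=0$ for all $t$, and (Q) does not occur.

\subsection{A second abelian ideal}
Assume (I), and use the notation of Lemma \ref{l:I}. Suppose that $z\in W$. Then $C_zw=C_wz=0$ for $w\in W$. The alternating form $h_t(C_z\cdot,\cdot)$ has a hyperplane in its kernel, so it vanishes. As this holds for all $t$, we get $C_z=0$. Hence $Az=A_0z=0$, which is false.

So $V=W\oplus\R z_t$ for small $t$. The braid lemma on $W$ gives $C_ww'\in\R z_t$ for these $t$, so $C_wW=0$. Since also $C_wz=0$, we get $C_w=0$. Thus $A_0W=0$, and $A_0$ has type (ii).

Together with Lemma \ref{l:tri} and Section \ref{s:nondeg}, this proves Theorem \ref{t:any}.

\subsection{Standard isometries in Lorentzian signature}\label{ss:time}

\begin{lemma}\label{l:time}
Let $g$ be Lorentzian, with $h$ degenerate and $Az\notin\R z$. If $g$ has no generator satisfying (B), then the standard isometries fixing $e$ are exactly those given by $I_V$.
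\end{lemma}

\begin{proof}
Let $(\tau,P)$ be as in Lemma \ref{l:std}. We must show that $\tau=\pm t$. We have $\omega(Az)>0$, so $W=\ker(\omega\circ A)$ is a Euclidean complement of $\R z$. Put $W_t=e^{tA}W=\ker\omega_t'$.

Differentiating $\tau'Pz_t=z_\tau$ gives $PAz_t\equiv Az_\tau$ modulo $z_\tau$. Hence $P^*\omega_\tau=\omega_t$, and
\[
\tau'P^*\omega_\tau'=\omega_t',\qquad\tau'P^*h_\tau'=h_t',\qquad\tau'^2P^*\omega_\tau''=\omega_t''\ \text{ on }W_t.
\]
So $P$ maps $(W_t,h_t)$ isometrically onto $(W_\tau,h_\tau)$. The norms of $h_t'$ and $\omega_t''$ on $W_t$ do not depend on $t$. Therefore $|\tau'|=1$, unless both norms vanish.

If both vanish, $A$ preserves $W$ and is skew there. Write $Az=az+m$ with $0\neq m\in W$. Since $h(m,AW)=\omega(AW)=0$, we have $Am=0$. If $a=0$, the map with $z\mapsto m$ and $W\mapsto0$ is a generator satisfying (B), which is excluded.

So $a\ne0$. From $\omega A^2=a\,\omega A$ we get $\omega_t'=e^{-at}\omega_0'$. The first displayed identity then shows that $e^{-a\tau}$ is an affine function of $e^{-at}$. Both range over $(0,\infty)$ and $\tau(0)=0$, so $\tau=t$.
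\end{proof}

\section{The exceptional metrics}\label{s:exc}

In this section $g$ is Riemannian or Lorentzian, and we prove Theorem \ref{t:lor}.

\subsection{Reduction to the table}
We check that every exception in Theorem \ref{t:any} appears in Table \ref{tab:exc}. If $h$ is degenerate and $h(Az,AV)=0$, then $Az\in\R z$, which is row 1 or 6. Type (i) is row 1 or 2, and type (iv) does not occur.

For type (iii), the vector $y$ is spacelike. Rescale $p$ and $y$ so that $\ip yy=1$ and $A_0+A_0^*=2p\cdot y$, and define $\alpha$ by $A_0y=(2-\alpha)p$. The operator in row 5 differs from $A_0$ by a skew map that kills $p$ and $y$. It is therefore a generator.

For type (ii), we may assume that $A_0\ne0$ and that $Az\notin\R z$ if $h$ is degenerate. Let $W=\ker\xi$.
\begin{itemize}
\item If $W$ is degenerate, then $h$ is nondegenerate and $A_0=m\otimes p^\flat$, with $p$ null and $m\perp p$. This is row 1, or row 5 with $\alpha=2$.
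\item If $W$ is nondegenerate, we have row 2 or condition (B). The only case of (B) outside rows 3 and 4 has $\lambda=0$ and $m$ null. It is row 5 with $\alpha=0$.
\end{itemize}

Consequently, if $g$ has no generator in the table, all isometries are standard, and Lemmas \ref{l:std} and \ref{l:time} give $I\cong I_V$. It remains to compute $I$ in each row.

\subsection{Rows 1 and 2}
If $A_0=\pm p\otimes p^\flat$ with $p$ null, then $g=dt^2+2\,du\,dv\mp2t\,du^2+|dx'|^2$ in linear coordinates with $u=\ip px$. Substituting $t=\tilde t\mp u^2/2$ and shifting $v$ gives the Minkowski metric. The degenerate case of row 1 follows from Subsection \ref{ss:pw}.

In row 2, $g=dt^2+e^{-2\lambda t}h|_U+h|_{\ker\Pi}$. This is the stated product, and $I$ is the stabilizer of its curvature tensor.

\subsection{Rows 3 and 4}
Write $x=sp+w$, and choose $T\perp W$. Then
\[
g=g_\Sigma+\ip{dw+\vartheta m}{dw+\vartheta m},\qquad\vartheta=\phi(t)\,ds,\qquad\phi'=-e^{-\lambda t},
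\]
where $g_\Sigma$ is $dt^2\pm e^{-2\lambda t}ds^2$ or $2\,dt\,ds$. So $\Sigma$ is a complete simply connected surface of curvature $-\lambda^2$, and $d\vartheta$ is its area form.

Let $(Q,P)$ satisfy $Pm=(\det Q)m$, and extend $Q$ to an isometry $\sigma$ of $\Sigma$. Then $\sigma^*\vartheta=(\det Q)\vartheta+d\chi$ for a function $\chi$ vanishing at the origin. The map $(q,w)\mapsto(\sigma q,Pw-\chi(q)m)$ is an isometry with differential $(Q,P)$.

Conversely, an isometry that preserves the horizontal distribution preserves its integrability tensor $d\vartheta\otimes m$. Its differential is therefore such a pair.

Put $\epsilon=1$ if $\Sigma$ is Riemannian and $\epsilon=-1$ otherwise. By the Kaluza--Klein formulas, the Ricci operator is
\[
r=-\lambda^2-\tfrac\epsilon2\ip mm\ \text{ on }W^\perp,\qquad\tfrac\epsilon2\,m\otimes m^\flat\ \text{ on }W.
\]
In row 3 we have $r\ne\frac\epsilon2\ip mm$. If $r\ne0$, the horizontal distribution is an eigendistribution of this operator. If $r=0$, then $\ip mm\ne0$, the Ricci operator determines the field $m$ up to sign, and the vertical distribution is the kernel of $dm^\flat=\ip mm\,d\vartheta$. In both cases all isometries preserve the horizontal distribution.

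In row 4, the space is the product of $\R^{n-2}$ with a three-dimensional Einstein space of negative curvature. Along a geodesic the vertical component of the velocity is constant, and hence so is the speed of its projection to $\HH^2$. The metric is therefore complete, which gives row 4.

\subsection{Rows 5 and 6}\label{ss:pw}
The following description is known \cite{BO,HMZ}. We include the short proof.

\begin{lemma}\label{l:pw}
Let $\mathcal J$ be an open interval containing $0$, and let $Q(u)$ be symmetric with $Q(0)\ne0$. On $\mathcal J\times\R\times\R^{n-1}$, consider the metric $2\,du\,dv+|dx|^2+\ip{Q(u)x}xdu^2$. Its isotropy group at the origin is
\[
\{(\delta,P)\in\R^*\times\OO(n-1):\ \delta\mathcal J=\mathcal J,\ \ PQ(u)P^{-1}=\delta^2Q(\delta u)\text{ for all }u\}\ltimes\R^{n-1}.
\]
\end{lemma}

\begin{proof}
Such a pair acts by $(u,v,x)\mapsto(\delta u,v/\delta,Px)$. A solution of $\ddot\beta=Q\beta$ with $\beta(0)=0$ acts by
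\[
(u,v,x)\mapsto(u,\ v-\ip{\dot\beta}{x+\beta/2},\ x+\beta).
\]
These isometries realize all null rotations about $\partial_v$.

The curvature operators at the origin are the maps $\partial_v\wedge Q(0)x$, so every isometry preserves $\R\partial_v$. After composing with a null rotation, its differential has the form $(\delta,\delta^{-1},P)$. It then preserves the $u$-axis, which is a maximal geodesic. The coordinate frame is parallel along this axis, and the Jacobi operator is $-Q(u)$. The two conditions follow.
\end{proof}

In row 5, take linear coordinates with $u=\ip px$, $w=\ip yx$ and $h=2\,du\,dv+dw^2+|dx'|^2$. Let $\zeta=(t,w)$ and $J\zeta=(-w,t)$. Then
\begin{align*}
g&=dt^2+dw^2+2\,du\,dv-4t\,du\,dw+2\alpha t^2du^2+|dx'|^2\\
&=2\,du\,d(v-tw)+|d\zeta-J\zeta\,du|^2+\big((2\alpha-1)t^2-w^2\big)du^2+|dx'|^2.
\end{align*}
In the coordinate $e^{-uJ}\zeta$, this is the metric of Lemma \ref{l:pw} with $\mathcal J=\R$ and
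\[
Q(u)=e^{-uJ}\operatorname{diag}(2\alpha-1,-1)e^{uJ}\oplus0.
\]
Comparing norms gives $\delta=\pm1$, and $P$ must preserve the $\zeta$-plane. For $\alpha=0$ there is no further condition. For $\alpha\ne0$, the restriction of $P$ to that plane must be diagonal with determinant $\delta$. This gives row 5.

In row 6, we may take $A=a\oplus(S+K)$ on $V=\R z\oplus\R^{n-1}$, with $T\perp\R^{n-1}$. Put $u=\int_0^te^{-as}ds$, and let $F_t$ and $S_t$ be as in Lemma \ref{l:St}. Then $g=2\,du\,dv+|F_t\,dx|^2$. With dots denoting $u$-derivatives, the coordinates
\[
\tilde x=F_tx,\qquad\tilde v=v-\tfrac12\ip{\dot FF^{-1}\tilde x}{\tilde x}
\]
put $g$ in the form of Lemma \ref{l:pw}, with $Q=\ddot FF^{-1}=e^{2at}N_t$.

If $a=0$, then $\mathcal J=\R$. The space is Minkowski space if $N=0$, and otherwise comparing norms gives $\delta=\pm1$. If $a\ne0$, then $\mathcal J$ is a half-line, so $\delta=1$ when $N\neq0$.

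Finally, if $a\ne0$ and $N=0$, the space is a half of Minkowski space bounded by a null hyperplane. Its isometries extend to Minkowski space, and those fixing the origin form the stabilizer $\OO(n-1)\ltimes\R^{n-1}$ of $du$. This completes the proof of Theorem \ref{t:lor}.

\section{$\g$ semisimple}

Assume that $g$ is Lorentzian and that $\g$ is semisimple with no ideal isomorphic to $\sll$. Let $\hat I\subset\OO(\g)$ be the stabilizer of all the tensors $\nabla^kR$ at $e$. It is a real algebraic group containing $I$, and we prove that it is compact.

By analyticity, the elements of $\hat I$ are the differentials of the local isometries fixing $e$ \cite[Ch.~VI, Th.~7.2]{KN}. So the germs of Killing fields at $e$ form a Lie algebra $\mathfrak l=\g+\ii$, where $\ii$ is the Lie algebra of $\hat I$. Any $\ii$-invariant tensor or subspace at $e$ extends to a left-invariant one that is preserved by $\mathfrak l$.

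Suppose that $\hat I$ is not compact. We distinguish two cases.

\subsection{Case where $\ii$ preserves a null line $\ell$}
We show that $\ell^\perp$ is a subalgebra. Since $\hat I$ is algebraic and noncompact, $\ii$ contains a nonzero element $Y$ that is $\R$-diagonalizable or nilpotent.

Suppose that $\ii$ contains one of the first kind. Then $Y$ acts on $\ell$ by some $\mu\ne0$ and on $\g/\ell^\perp$ by $-\mu$. Its eigenvalues on $\Lambda^2\ell^\perp$ belong to $\{0,\mu\}$. So the invariant integrability tensor $\Lambda^2\ell^\perp\to\g/\ell^\perp$ vanishes.

Otherwise, by the Jordan decomposition, all elements of $\ii$ have imaginary eigenvalues. Then $\ii$ kills a vector $z$ spanning $\ell$, and $Y=a\wedge z$ with $a\perp z$ spacelike. Extend $z$ to an $\mathfrak l$-invariant vector field.

Near $e$, the zero set of the Killing field $Y$ is a totally geodesic submanifold with tangent space $\ker Y$ at $e$. All its tangent spaces are therefore degenerate. They contain $z$, because $[Y,z]=0$, so they lie in $z^\perp$. Hence $dz^\flat$ vanishes on $\ker Y\times\ker Y$. By invariance under $Y$, it also vanishes on $\operatorname{im}Y\times\ker Y$. Since $z^\perp=\ker Y\oplus\R a$ and $a\in\operatorname{im}Y$, it vanishes on $z^\perp\times z^\perp$.

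In both situations $\g$ has a subalgebra of codimension one. By Lie's classification of transitive actions on the line, $\g$ then has $\R$, $\mathfrak{aff}(\R)$ or $\sll$ as a quotient. This is a contradiction.

\subsection{Case where $\ii$ preserves no null line}
Every $\ii$-invariant subspace is now nondegenerate. As $\hat I$ is noncompact, $\ii$ acts irreducibly on a Lorentzian subspace $\ee$ of dimension $d\ge3$. An irreducible subalgebra of $\so(d-1,1)$ is the whole algebra \cite{DO}. Since $\so(\ee)$ is simple and noncompact, while $\so(\ee^\perp)$ is compact, it follows that $\so(\ee)\subset\ii$.

There are no nonzero $\so(\ee)$-invariant maps $\Lambda^2\ee\to\ee^\perp$ or $S^2\ee^\perp\to\ee$. The first fact shows that $\ee$ is a subalgebra. The second gives $\ip{[u,w]}w=\ip{\nabla_ww}u=0$ for $u\in\ee$ and $w\in\ee^\perp$. So $\ee$ acts on $\g/\ee$ by maps that are skew for a Euclidean product.

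The kernel $\ee_0$ of this action is an ideal of $\g$. Indeed, for $u\in\ee_0$, the class of $[[u,w],w']$ in $\g/\ee$ is symmetric in $w,w'\in\g$, so it vanishes by the braid lemma. Thus $\ee=\ee_0\oplus\ee_1$, where $\ee_1$ is a compact Lie algebra acting faithfully on $\g/\ee$. In particular, $\ee$ is unimodular.

The fields in $\ee+\ii$ are tangent to the subgroup with Lie algebra $\ee$. They restrict to a Killing algebra of maximal dimension on that subgroup, which therefore has constant curvature. Let $M$ be the corresponding model: Minkowski space, or the de Sitter or anti-de Sitter quadric.

A basis $X_1,\dots,X_d$ of $\ee$ gives Killing fields on $M$. By unimodularity, $\operatorname{vol}(X_1,\dots,X_d)$ is a nonzero constant on an open set, and by analyticity it is constant on $M$. So all orbits are open, and the simply connected group $E$ with Lie algebra $\ee$ is the universal cover of $M$. (This argument is classical for flat affine structures. For complete metrics of nonzero constant curvature on semisimple groups, see \cite{Bo}.)

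Suppose that $M=\{q=1\}\subset\R^{d,1}$ is de Sitter space. The identity
\[
\det(x,X_1x,\dots,X_dx)^2=c\,q(x)^{d+1},\qquad c\ne0,
\]
holds on an open cone, and hence everywhere. So $E$ also covers $\HH^d$. This is impossible, since $M$ is simply connected and not contractible.

In the other two cases $E$ is contractible. The only simple Lie algebra with a contractible simply connected group is $\sll$. Hence $\ee_0=0$ and $\ee$ is abelian. Then $M$ is flat and $\ee$ acts by translations. A nonzero $u\in\ee$ therefore acts as a nonzero nilpotent operator on the Killing algebra of $M$, which is a subquotient of $\mathfrak l$.

On the other hand, $\ee$ acts faithfully by skew maps on $\g/\ee$, so the Killing form of $\g$ is negative definite on $\ee$. Then $\ee$ has an invariant complement in $\g$, and $\ad_u$ is semisimple. A semisimple element of $\g$ acts semisimply in every finite-dimensional representation, in particular on $\mathfrak l$. This contradiction proves Theorem \ref{t:simple}(1), the Riemannian case being obvious.

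\subsection{Case $\g$ simple}
We use two Riemannian results.
\begin{itemize}
\item For a left-invariant Riemannian metric on a compact connected simple group, the identity component of the isometry group is contained in the group generated by left and right translations \cite{OT}.
\item If a connected Lie group is the product of a compact subgroup and a connected semisimple subgroup $G$ without compact factors, then $G$ is normal in it \cite{Go}.
\end{itemize}
If $I$ is compact, then $L$ preserves a left-invariant Riemannian metric, and these results show that $\g$ is an ideal of $\LL$.

If $I$ is not compact, then $\g=\sll$ by (1). As $g$ is not bi-invariant, $\dim\LL\le4$ by \cite[\S6]{CFZ}. The $\g$-module $\LL/\g$ is then trivial, so by complete reducibility $\g$ is again an ideal.

Thus $\LL=\g\oplus\mathfrak c$, where the centralizer $\mathfrak c$ consists of left-invariant Killing fields. Since $g$ is not bi-invariant, $\dim\mathfrak c<\dim\g$. So $\g$ is the only simple ideal of $\LL$ of its dimension, and every isometry normalizes $G$. An isometry that normalizes $G$ and fixes $e$ is an automorphism. This proves Theorem \ref{t:simple}(2).

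\section{Dimension three}\label{s:three}

Let $G$ be simply connected of dimension three. The metrics of Table \ref{tab:exc} and the bi-invariant metrics on simple groups have infinite isotropy. For the latter, $I=\OO(\g)$.

To describe the remaining metrics, put $\Delta=(\tr S)^2-4\det S$ when $\g$ is almost abelian and $h$ is nondegenerate. When $\g$ is simple, write $g=\kappa(J\cdot,\cdot)$, where $\kappa$ is the Killing form.

\begin{proposition}
For all remaining metrics, $I$ is given by Table \ref{tab:three}. In each block, the first line that applies is to be used.
\end{proposition}

{\small
\begin{table}[H]
\begin{tabular}{l>{\raggedright}p{7.6cm}l}\toprule
$\g$&Condition&$I$\\\toprule
$h$ nondegenerate&$S$ scalar&$\OO(h)$\\
&$\tr A=0$, $K=0$ and $h$ definite&$D_4$\\
&$K=0$ and $\Delta>0$&$\Z_2^2$\\
&$\tr A=0$, and $h$ definite or $\Delta<0$&$\Z_2^2$\\
&otherwise&$\Z_2$\\\midrule
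$h$ degenerate&$\tr A=0$&$\Z_2$\\
&otherwise&$1$\\\midrule
simple&$J=c\pm y\otimes\kappa(y,\cdot)$ with $\kappa(y,y)\ne0$&$\OO(y^\perp)$\\
&$J=c\pm y\otimes\kappa(y,\cdot)$ with $y$ null for $\kappa$&$\Z_2\ltimes\R$\\
&the characteristic polynomial of $J$ has $r$ distinct irreducible real factors&$\Z_2^{r-1}$\\\bottomrule
\end{tabular}\smallskip
\caption{The remaining isotropy groups in dimension three.}\label{tab:three}
\end{table}}

\begin{proof}
Let $h$ be nondegenerate. If $S$ is scalar, it is nonzero, and Lemma \ref{l:St} gives $I=\OO(h)$. Otherwise no nonzero element of $\so(h)$ commutes with $S$, and the conditions of that lemma reduce to
\[
PSP^{-1}=\delta S,\qquad(\det P)K=\delta K.
\]
The value $\delta=-1$ requires $\tr A=0$. Let $S^\circ$ be the traceless part of $S$.
\begin{itemize}
\item If $\Delta>0$, the isometries commuting with $S^\circ$ are $\operatorname{diag}(\pm1,\pm1)$ in an eigenbasis. Isometries anticommuting with $S^\circ$ exchange the eigenlines. They exist exactly when $h$ is definite, and there are then two rotations and two reflections.
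\item If $\Delta\le0$, there are null coordinates in which the quadratic form of $S^\circ$ is a multiple of $x_1^2-x_2^2$ (for $\Delta<0$) or of $x_1^2$ (for $\Delta=0$). Only $\pm1$ preserve these forms. Two reflections reverse the sign of the first, and no isometry reverses the sign of the second.
\end{itemize}
This gives the first block.

Let $h$ be degenerate. Then $(z,Az)$ is a basis of $V$, and the conditions defining $I_V$ become $Pz=\delta z$ and $PA=\delta AP$. So $P=\operatorname{diag}(\delta,1)$ in this basis. Since $A^2z=(\tr A)Az-(\det A)z$, the value $\delta=-1$ occurs exactly when $\tr A=0$.

Let $\g$ be simple. By Theorem \ref{t:simple}, $I$ is the centralizer of $J$ in $\operatorname{Aut}(\g)=\mathrm{SO}(\kappa)$. If the minimal polynomial of $J$ has degree two, then $J=c\pm y\otimes\kappa(y,\cdot)$, and $I$ is the stabilizer of $\{\pm y\}$.

If it has degree three, the matrices commuting with $J$ are polynomials in $J$. They are $\kappa$-self-adjoint, so they are orthogonal exactly when their square is $1$. The algebra $\R[J]$ is a product of $r$ local algebras, and so it has $2^r$ such elements. Half of them have determinant $1$.
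\end{proof}

The finite groups in Table \ref{tab:three} are those of Corollary \ref{c:finite}, and all four occur for Lorentzian metrics. For $h$ degenerate with $z=(1,1)$, the matrices $A=\operatorname{diag}(1,2)$ and $A=\operatorname{diag}(1,-1)$ give $1$ and $\Z_2$. The metrics
\[
-dt^2+e^{-2t}dx^2+e^{-4t}dy^2,\qquad-dt^2+e^{-2t}dx^2+e^{2t}dy^2
\]
give $\Z_2^2$ and $D_4$. This proves Corollary \ref{c:finite}.

\section{Further remarks}

\subsection{Isometries between different groups}
Suppose that $G_A$ and $G_{\tilde A}$ carry metrics that avoid the exceptions of Theorem \ref{t:any}. An isometry from $G_{\tilde A}$ to $G_A$ carries $\tilde V$ to an abelian ideal of $\LL$. Since case (I) is excluded, this ideal is $V$. Hence Lemma \ref{l:std} decides, in every signature, whether the two groups are isometric.

\subsection{Higher signatures}
The first exception in Theorem \ref{t:any} is larger than the family of plane waves when the index is at least two. Suppose that $h$ is degenerate, that $\omega\ne0$ and that $\omega\circ A=0$. By \eqref{e:E}, the field
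\[
e^{-\omega(x)-\ip T{Az}t}\,z_t
\]
is Killing. It is complete, because $t$ and $\omega(x)$ are constant along its flow, and it does not normalize $V$. So Theorem \ref{t:lor} does not extend unchanged.

For index at least two, we have not computed the full isometry groups of the exceptional metrics, and we do not know whether Theorem \ref{t:simple}(2) remains true.

\end{document}
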